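# The exact rate of convergence to the semicircle law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_n$ be the Kolmogorov distance between the empirical spectral distribution of a real Wigner matrix and the semicircle law. For entries with bounded fourth moments we prove that $n\Delta_n/\log n\to\sqrt2/\pi$ in every $L^p$. For i.i.d. entries $X$ with only a finite variance, we prove that $n\Delta_n$ has exact order $\log n+\mathbb E\min(X^4,nX^2)$. This gives a necessary and sufficient condition for the rate $n^{-1}\log n$. For power-law tails we also find the limiting constant.

## 1. Results

Let $X_{ij}=X_{ji}$, $1\le i\le j\le n$, be independent centred real random variables, whose laws may depend on $n$. We assume throughout that
$$\mathbb EX_{ij}^2=1\ (i<j),\qquad \sup_{n,i}\mathbb EX_{ii}^2<\infty,\qquad \lim_{R\to\infty}\sup_{n,\,i<j}\mathbb E[X_{ij}^2;|X_{ij}|>R]=0. \tag{A}$$
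The last condition holds if the fourth moments are bounded, or if the off-diagonal entries have one fixed law. Put $H=(h_{ij})=(X_{ij}/\sqrt n)$. With $F$ the semicircle distribution function on $[-2,2]$, let
$$\Delta_n=\sup_x\big|n^{-1}\#\{j:\lambda_j(H)\le x\}-F(x)\big|.$$

**Previous results.**

- Götze and Tikhomirov [8] proved $\|\Delta_n\|_p\le Cn^{-1}\log^4n$ for $p\le c\log n$, assuming bounded fourth moments and $|X_{ij}|\le Dn^{1/4}$.
- Götze, Naumov, Tikhomirov and Timushev [9] obtained $n^{-1}\log^2n$ under $4+\delta$ moments. Götze, Naumov and Tikhomirov [10] obtained $n^{-1}\log^{12}n$ under four moments. Both papers conjecture that the exponent of the logarithm can be lowered to at most one.
- Claeys, Fahs, Lambert and Webb [6] found the sharp constant for unitarily invariant ensembles, including the GUE.
- Bourgade, Lopatto and Zeitouni [5] obtained the asymptotics $\frac{\sqrt2}{\pi}n^{-1}\log n$ for real Wigner matrices. They assume stretched-exponential tails and restrict the supremum to the bulk $|x|<2-\kappa$.
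- Below four moments, Aggarwal [1] proved a bulk local law, and Benaych-Georges and Maltsev [4] found the fluctuations of linear statistics about their mean. The question of the rate of convergence for tail exponents in $(2,4)$ is raised in [3].

**New results.** Define
$$M=M_n=\max_{i<j}\mathbb E\min(X_{ij}^4,nX_{ij}^2),\qquad K=\log n+M .$$
By (A), $3/4\le M=o(n)$. Constants $C,c$ depend only on the bounds in (A), unless stated otherwise.

**Theorem 1.** For all $n\ge2$ and $u\ge K$, we have $\mathbb P(n\Delta_n>Cu)\le Ce^{-u}$. Consequently, for every $p\ge1$,
$$\|\Delta_n\|_p\le C\,\frac{\log n+M_n+p}{n}.$$

Under bounded fourth moments, this proves the conjectured rate $n^{-1}\log n$, with no truncation hypothesis.

For the exact asymptotics, take $\arg\in(-\pi,\pi]$ and put
$$\phi(\xi)=-\arg(1-\xi)-\operatorname{Im}\xi,\qquad B_k(w)=\sum_{i<j\le k}\mathbb E\,\phi(w^2h_{ij}^2),\qquad \nu_n(\gamma)=\sum_{i<j}\mathbb P\big(\big||h_{ij}|-1\big|<\gamma\big).$$

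**Theorem 2.** (a) For every fixed $\theta\in(0,\pi)$,
$$\pi n\Delta_n\ge\sqrt2\log n+|B_n(e^{i\theta})|-o_{\mathbb P}(K).$$
(b) Suppose that
$$\lim_{\gamma\to0}\limsup_{n\to\infty}\nu_n(\gamma)/K=0. \tag{N}$$
Then
$$\pi n\Delta_n=\sqrt2\log n+\sup_{0<\theta<\pi}|B_n(e^{i\theta})|+o_{\mathbb P}(K).$$

**Corollary 3.** All limits below hold in every $L^p$, $p<\infty$.

(i) If $M_n=o(\log n)$, in particular if the fourth moments are bounded, then $n\Delta_n/\log n\to\sqrt2/\pi$.

In (ii)–(iv), the off-diagonal entries have the law of a fixed variable $X$.

(ii) With probability tending to one, $cK\le n\Delta_n\le CK$. Hence $\Delta_n=O_{\mathbb P}(n^{-1}\log n)$ if and only if $\mathbb E[X^4;|X|\le t]=O(\log t)$. The limit in (i) holds if and only if $\mathbb E[X^4;|X|\le t]=o(\log t)$.

(iii) If $\mathbb P(|X|>t)\sim c_0t^{-4}$, then $n\Delta_n/\log n\to\dfrac{\sqrt2}{\pi}+\dfrac{c_0}{2\pi}$.

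(iv) If $\mathbb P(|X|>t)\sim c_0t^{-\alpha}$ with $2<\alpha<4$, then $n^{\alpha/2-1}\Delta_n\to\dfrac{c_0}{2|\sin(\pi\alpha/2)|}$.

**Method.** We reveal $H$ one row at a time, and move the spectral parameter so that the linear drift of the log-determinant cancels. The random part of each increment of its imaginary part is an angle. It is therefore bounded, however heavy the tails are.

The moving parameter is a discrete form of the method of characteristics, which goes back to Pastur; see [13]. Schur-complement martingales and smoothing inequalities are classical [2]. The radial supermartingale in Lemma 3 is in the spirit of [11], and Lemma 1(c) is a small-ball estimate of a known type [12]. Section 5 adapts the block-greedy argument for branching random walks.

Apart from textbook facts, we use one external result, a special case of [7, Theorem 1.2].

**Fact.** Suppose a centred Gaussian vector $(g_l)_{l\le m}$ has constant variance and satisfies $|\operatorname{Cov}(g_l,g_{l'})-\log m+\log_+|l-l'||\le C_0$. Then $\mathbb E\max_l g_l=\sqrt2\log m+O_{C_0}(\log\log m)$.

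**Notation.** $H_k$ is the upper-left $k\times k$ block of $H$, and $\mathbb E_k$ is expectation given $H_k$. For matrices, $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Put $\psi(\xi)=\min(|\xi|^2,|\xi|)$. Then
$$\psi(\xi+\xi')\le4\psi(\xi)+4\psi(\xi'),\qquad |\phi(\xi)|+\arg^2(1-\xi)\le C\psi(\xi).$$
Since $\mathbb E\psi(h_{ij}^2)\le M/n^2$ for $i<j$, we have
$$|B_k(w)-B_a(w)|\le CM|k-a|/n\qquad(|w|\le2). \tag{1}$$

## 2. Quadratic forms and the diagonal of the resolvent

Let $x=(x_l)$ consist of off-diagonal entries from one row of $H$. Put $y_l=x_l^2-1/n$. For a deterministic complex symmetric matrix $A$, put $q(A)=\sum_{l\ne j}x_lA_{lj}x_j$.

**Lemma 1.**

(a) $\mathbb E\,q(A)q(A')=2n^{-2}\sum_{l\ne j}A_{lj}A'_{lj}$. The family of all variables $n^2|q(A)|^2/\|A\|_2^2$ is uniformly integrable.

(b) $\mathbb E\psi(\sum_l a_ly_l)\le CMn^{-2}\sum_l(|a_l|+|a_l|^2)$ for all $a_l\in\mathbb C$.

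(c) If $A$ is real and $0\le A\le I$, then $\mathbb P(nx^TAx\le c\operatorname{Tr}A)\le Ce^{-c\operatorname{Tr}A}$.

*Proof.* (a) The identity follows by expansion. Split each $\sqrt n\,x_l$ into its centred truncation at level $R$ and a remainder. The part of $nq(A)$ involving only truncated variables has $L^4$ norm at most $C_R\|A\|_2$. By (A), the rest has $L^2$ norm at most $\epsilon_R\|A\|_2$, where $\epsilon_R\to0$.

(b) On $\mathbb R$, the function $f(v)=\sqrt{1+v^2}-1$ is comparable to $\psi$, and $f(v+y)\le f(v)+f'(v)y+2\psi(y)$. Apply this successively to the real parts of the independent centred summands, and likewise to the imaginary parts. Then use $\psi(ay)\le(|a|+|a|^2)\psi(y)$ and $\mathbb E\psi(y_l)\le CM/n^2$.

(c) By (A), there is $\tau_0>0$ such that $|\mathbb Ee^{i\tau\sqrt nx_l}|\le e^{-\tau^2/4}$ for $|\tau|\le\tau_0$. Let $f(\tau)=\min(|\tau|,\tau_0-|\tau|)_+$. For a standard Gaussian vector $g$, put $\Xi^2=\sum_lf((A^{1/2}g)_l)^2$. Then
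$$\mathbb Ee^{-nx^TAx/2}=\mathbb Ee^{i\sqrt n\,x^TA^{1/2}g}\le\mathbb Ee^{-\Xi^2/4}.$$
The variable $\Xi$ is 1-Lipschitz in $g$. Since $A_{ll}\le1$, we have $\mathbb E\Xi^2\ge c\operatorname{Tr}A$. Gaussian concentration bounds the last expectation by $Ce^{-c\operatorname{Tr}A}$. Now apply Markov's inequality. ∎

For $G=(H_k-z)^{-1}$, define
$$\Gamma(z)=n^{-1}\|G\|_2^2,\qquad T(z)=1+n^{-1}\sum_l|G_{ll}|^2 .$$

**Lemma 2.** For $u\ge\log n$ there is an event $\mathcal E_k(u)$, determined by $H_k$ and of probability at least $1-Ce^{-3u}$, on which the following hold. For all $z=E+i\eta$ with $|E|\le4$ and $\eta\ge1/n$,
$$T(z)\le C\Big(1+\Gamma(z)^{1/2}+\frac u{n\eta^2}\Big). \tag{2}$$
If moreover $z'=E+iy$, with $\eta\le y\le1$ and $ny^2\Gamma(z')\ge Cu$, then
$$T(z)\le1+2\Gamma(z')+C\,\Gamma(z)/\Gamma(z'). \tag{3}$$

*Proof.* Let $G'$ be the resolvent at $z'$. Let $G'^{(l)}$ be the resolvent at $z'$ after deleting row and column $l$. The matrix $A=y\operatorname{Im}G'^{(l)}$ is independent of row $l$. It satisfies $0\le A\le I$ and $|\operatorname{Tr}A-ny^2\Gamma(z')|\le1$. Schur's formula gives $|G'_{ll}|\le y/(x^TAx)$.

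Apply Lemma 1(c) to every $l$ and every $z'$ in a grid of mesh $1/(10n)$. Outside an event of probability $Ce^{-3u}$, we get
$$y^2\|G'e_l\|^2=y\operatorname{Im}G'_{ll}\le C/\Gamma(z')\qquad\text{whenever }ny^2\Gamma(z')\ge Cu .$$
All quantities here change by bounded factors within a grid cell, so the bound extends to all $z'$. By the resolvent identity,
$$|G_{ll}-G'_{ll}|^2\le y^2\|Ge_l\|^2\|G'e_l\|^2\le C\|Ge_l\|^2/\Gamma(z').$$
Summing over $l$ gives (3).

If $\Gamma(z)\le1$ or $n\eta^2\Gamma(z)<Cu$, then (2) follows from $T\le1+\Gamma$. Otherwise choose $y\in[\eta,1]$ with $\Gamma(z')=\Gamma(z)^{1/2}$. Since $y^2\Gamma(E+iy)$ increases with $y$, (3) applies and gives (2). ∎

## 3. The flow along minors and the proof of Theorem 1

Let $t_k=k/n$, and let $N_k(x)$ count the eigenvalues of $H_k$ in $(-\infty,x]$. Put $D_k(x)=N_k(x)-kF(x/\sqrt{t_k})$ and $D_0=0$. Thus $\|D_n\|_\infty=n\Delta_n$.

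From now on, $\operatorname{Im}w>0$ and $1/2\le|w|\le2$. Define
$$\rho=\operatorname{Im}w,\quad s_k=|w|^{-2}-t_k,\quad z_k=-w^{-1}-t_kw,\quad \eta_k=\operatorname{Im}z_k=\rho s_k,\quad \ell_k=n\rho\eta_k .$$
We consider only $k$ with $s_k>0$. If $a<b$ and $ns_b\ge1$, then, summing over $a<k\le b$,
$$\sum\frac1{ns_k}\le2\log\frac{s_a}{s_b},\qquad \sum\frac1{n\sqrt{s_k}}\le C\sqrt{s_a},\qquad \sum\frac1{(n\eta_k)^2}\le\frac C{\ell_b}. \tag{4}$$

Against the semicircle law of variance $t_k$, the functions $(x-z_k)^{-1}$ and $\log(x-z_k)$ have integrals $w$ and $-\log w+t_kw^2/2$. We track
$$U_k(w)=\int\frac{\eta_kD_k(x)\,dx}{|x-z_k|^2}=-\operatorname{Im}\Big[\operatorname{Tr}\log(H_k-z_k)+k\log w-\frac{k^2w^2}{2n}\Big],$$
$$V_k(w)=\eta_k\big(\operatorname{Tr}(H_k-z_k)^{-1}-kw\big).$$
The function $U_k$ is harmonic in $w$, and
$$|U_k|,|V_k|\le\pi\|D_k\|_\infty,\qquad |\nabla U_k|=\frac{|1-t_kw^2|}{|w|^2\eta_k}\,|V_k|. \tag{5}$$

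**One step.** At step $k$, let $x=(h_{lk})_{l<k}$ and $G=(H_{k-1}-z_k)^{-1}$. The symbols $\Gamma,T$ refer to this $G$. Put
$$\Lambda=n^{-1}\operatorname{Tr}G-t_kw,\qquad Q=1+n^{-1}\operatorname{Tr}G^2,$$
$$\xi=w(x^TGx-h_{kk}-t_kw)=w\Big(\Lambda+q(G)-h_{kk}+\sum_lG_{ll}y_l\Big).$$
Then $\mathbb E_{k-1}\xi=w\Lambda$ and $\eta_k\Gamma=t_k\rho+\operatorname{Im}\Lambda$. The Schur complement is
$$h_{kk}-z_k-x^TGx=(1-\xi)/w,$$
and its imaginary part is at most $-\eta_k$.

Use Schur's formulas for the determinant and the trace, and expand at $z_{k-1}=z_k+w/n$ in powers of $wG/n$. For $n\eta_k\ge4$ this gives
$$U_k-U_{k-1}=-\arg(1-\xi)-\operatorname{Im}(w\Lambda)-\frac{\operatorname{Im}(w^2Q)}{2n}+O\Big(\frac\Gamma{n^2\eta_k}\Big), \tag{6}$$
$$\frac{V_{k-1}}{\eta_{k-1}}=n\Lambda+wQ+O\Big(\frac\Gamma{n\eta_k}\Big),\qquad \frac{V_k}{\eta_k}=n\Lambda+w\,\frac{1+x^TG^2x}{1-\xi}. \tag{7}$$
The error terms are determined by $H_{k-1}$.

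To check the branch in (6), note that $\operatorname{Tr}\log(H_k-z)-\operatorname{Tr}\log(H_{k-1}-z)$ is the principal logarithm of the Schur complement, by continuity from $z=i\infty$. Also, for two numbers in the lower half-plane, the argument of their quotient is the difference of their arguments.

**Lemma 3 (stability).** There is a constant $C_1\ge4$ with the following property. Let $|w|<1$, $0\le a<n$, $J\ge1$ and $\ell_n\ge C_1J$. Put
$$\Sigma=\sum_{k>a}\sigma_k,\qquad \sigma_k=\Big(\frac1{ns_k}+\frac{MT}n\Big)\mathbf 1\{\Gamma\le2/s_k\}.$$
Then for all $\lambda,v>0$,
$$\mathbb P\big(|V_a|\le J,\ \Sigma\le v,\ |U_n-U_a|>2J\big)\le5e^{-\lambda J+C_\lambda v}.$$

*Proof.* Let $\tau$ be the first $k\ge a$ with $|V_k|>6J$. Consider a step $a<k\le\tau$, and omit the index $k$ from $s,\eta$. We have
$$|Q|\le1+\Gamma=(\rho|w|^{-2}+\operatorname{Im}\Lambda)/\eta. \tag{8}$$
So (7) gives $n\eta|\Lambda|\le6J+C(1+|\Lambda|)$. For large $C_1$, it follows that
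$$|\Lambda|\le CJ/(n\eta)=C\rho J/\ell_k\le\rho/2,\qquad \Gamma\le2/s .$$
Define
$$\omega=\frac w{1-w\Lambda},\qquad \zeta=\frac{\xi-w\Lambda}{1-w\Lambda},\qquad \chi=\eta\,(1+x^TG^2x-Q).$$
Then $1-\xi=(1-w\Lambda)(1-\zeta)$ and $\omega-w=w\omega\Lambda$. Eliminating $\Lambda$ from (7) yields
$$V_k=\mu_kV_{k-1}+W_k+O\Big(\frac1{ns}\Big),\qquad \mu_k=\frac{1+w\omega Q/n}{1+1/(ns)},\qquad W_k=\omega\,\frac{\chi+\eta Q\zeta}{1-\zeta}.$$

*The multiplier.* By (8), $|w\omega Q|\le(1+CJ/\ell_k)/s$. Hence $|\mu_k|\le1+CJ/(n\eta)^2$, and
$$|\mu_kV_{k-1}|\le|V_{k-1}|+d_k,\qquad |\phi(w\Lambda)|\le d_k,\qquad\text{where } d_k=CJ^2/(n\eta)^2 .$$
By (4), $\sum d_k\le J$ if $C_1$ is large.

*The noise.* The variables $\zeta$ and $\chi$ are conditionally centred. Since $\|\eta G^2\|_2\le\|G\|_2$ and $|\eta(G^2)_{ll}|\le|G_{ll}|$, Lemma 1 gives
$$\mathbb E_{k-1}[\psi(\zeta)+\psi(\chi)]\le C\sigma_k .$$
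We also have $|W_k|\le C$, because $\eta|Q|\le C$ and
$$\eta|1+x^TG^2x|\le\eta+\operatorname{Im}x^TGx\le|(1-\xi)/w| .$$
Considering separately the case $|\zeta|,|\chi|\le1/2$ and its complement, we obtain
$$|W_k-\omega(\chi+\eta Q\zeta)|+|W_k|^2\le C(\psi(\zeta)+\psi(\chi)).$$
Thus $|\mathbb E_{k-1}W_k|+\mathbb E_{k-1}|W_k|^2\le C\sigma_k$.

*Conclusion.* Let $\Phi(V)=\frac1{2\pi}\int_0^{2\pi}\exp(\lambda\operatorname{Re}(e^{i\varphi}V))\,d\varphi$. This is an increasing function of $|V|$, its logarithm is $\lambda$-Lipschitz, and $\frac13e^{\lambda|V|/2}\le\Phi(V)\le e^{\lambda|V|}$. The preceding bounds give
$$\mathbb E_{k-1}\Phi(V_k)\le\Phi(V_{k-1})\,e^{\lambda d_k+C_\lambda\sigma_k}.$$
By optional stopping, $\mathbb P(|V_a|\le J,\ \Sigma\le v,\ \tau\le n)\le3e^{-\lambda J+C_\lambda v}$.

The numbers $1/w$, $1/\omega$ and $(1-\xi)/w$ lie in the lower half-plane. So for $k\le\tau$, (6) reads
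$$U_k-U_{k-1}=-\arg(1-\zeta)+\phi(w\Lambda)+O(1/(ns)).$$
The first term is bounded, and its conditional mean and second moment are $O(\sigma_k)$. Hence $\mathbb E_{k-1}e^{\pm\lambda(U_k-U_{k-1})}\le e^{\lambda d_k+C_\lambda\sigma_k}$. This gives
$$\mathbb P(\tau>n,\ \Sigma\le v,\ |U_n-U_a|>2J)\le2e^{-\lambda J+C_\lambda v}. \qquad ∎$$

**Lemma 4 (smoothing).** Let $1\le\ell\le n/8$. There is a deterministic set $\mathcal W(\ell)$ of at most $Cn$ points, each satisfying $\ell_n(w)=\ell$ and $0<1-|w|^2\le(\ell/n)^{1/3}\le2\rho$, such that for every $R\ge1$,
$$(1-2/R-C/\ell)\,\pi\|D_n\|_\infty\le\max_{\mathcal W(\ell)}|U_n|+CR^{3/2}\ell .$$

*Proof.* Consider the curve
$$w=\Big(1-\frac{\ell}{n\sin^2\theta}\Big)^{1/2}e^{i\theta},\qquad \sin\theta\ge(\ell/n)^{1/3}.$$
It has bounded length and satisfies the stated constraints. Write $z_n=E+i\eta$. On the curve, $\eta\le C\rho^2$ and $|z_n^2-4|=|w-1/w|^2\le C\rho^2$.

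Therefore $I_w=[E-R\eta,E+R\eta]$ has semicircle mass at most $CR^{3/2}\ell/n$. The part of $\mathbb R$ not covered by these intervals has mass at most $C\ell/n$. By continuity along the curve, every $x$ satisfies one of two alternatives.

- $n(1-F(x))\le CR^{3/2}\ell$. Then $D_n(x)\le CR^{3/2}\ell$.
- Some $w$ has $x\le E-R\eta$ and $n(F(E+R\eta)-F(x))\le CR^{3/2}\ell$. Then $D_n\ge D_n(x)-CR^{3/2}\ell$ on $I_w$, since $N_n$ is nondecreasing.

The Poisson kernel at $z_n$ gives mass at most $1/R$ to the complement of $I_w$. So in the second case,
$$U_n(w)/\pi\ge D_n(x)-CR^{3/2}\ell-2\|D_n\|_\infty/R .$$
Argue symmetrically for $-D_n$. Finally, (5) gives $|\nabla U_n|\le Cn\|D_n\|_\infty/\ell$ on the curve, so we may replace the curve by a net of mesh $1/n$. ∎

**Proof of Theorem 1.** Put $J=C_2u$ and $\ell=C_1J$, with $C_2\ge1$ large. Since $\|D_n\|_\infty\le n$, we may assume $\ell\le n/8$. Take $w\in\mathcal W(\ell)$ and $a=0$, so that $U_a=V_a=0$. On $\bigcap_k\mathcal E_k(u)$, (2) and (4) give
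$$\Sigma\le C\log n+CM(1+u/\ell)\le Cu,$$
with $C$ independent of $C_2$. Apply Lemma 3 with $\lambda=1$ and take a union bound. For large $C_2$, we get $\max_{\mathcal W(\ell)}|U_n|\le2J$ outside an event of probability $Cne^{-3u}\le Ce^{-u}$. Lemma 4 with $R=4$ gives the tail bound. Integrating it gives the moment bound. ∎

## 4. The bias and the Gaussian fluctuations

Let $\mathcal G_k=\mathcal E_k(K)\cap\{\|D_k\|_\infty\le CK\}$ and $\mathcal G=\bigcap_{k\le n}\mathcal G_k$. Theorem 1, applied to $\sqrt{n/k}\,H_k$ with $u=3K$, gives $\mathbb P(\mathcal G^c)\le Cn^{-2}$.

Put $\kappa_k(u)=(u^{-1}-t_k)^{-1}$. On $\mathcal G_{k-1}$ we have $\|N_{k-1}-kF(\cdot/\sqrt{t_k})\|_\infty\le CK$. Integration by parts therefore gives, at step $k$,
$$|\Lambda|\le\frac{CK}{n\eta_k},\qquad ww'\Big(1+\frac1n\operatorname{Tr}GG'\Big)=\kappa_k(ww')+O\Big(\frac K{n\eta_k\eta_k'}\Big). \tag{9}$$
Here primes refer to a second point $w'$, and the main term comes from $(w-w')/(z_k-z_k')=\kappa_k(ww')$. The same formula holds with $w',G'$ replaced by their complex conjugates.

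We also need continuity of $B_k$. For real $h$,
$$|\nabla_w\phi(w^2h^2)|\le Ch^4/|1-w^2h^2| .$$
So $B_k$ is $O(M)$-Lipschitz wherever $\operatorname{Im}w$ is bounded below. Separating the values with $||h|-1|<\gamma\le1/2$ also gives
$$|B_k(w)-B_k(w')|\le C_\gamma M|w-w'|+C\nu_n(\gamma)\qquad\text{if }\big||w|-1\big|,\ |w-w'|\le\gamma/8. \tag{10}$$

**Lemma 5 (bias).** Fix $t\in(0,1]$ and let $a=\lfloor tn\rfloor$.

(a) For fixed $w$ with $t|w|^2<1$, we have $U_a(w)=B_a(w)+o_{\mathbb P}(K)$.

(b) Suppose that $t<1$, that (N) holds, and that $\epsilon_n\to0$. Then the supremum of $|U_a-B_a|$ over $\{w:\operatorname{Im}w>0,\ ||w|-1|\le\epsilon_n\}$ is $o_{\mathbb P}(K)$.

*Proof.* (a) Here constants may depend on $w$ and $t$. For $k\le a$ we have $\eta_k\ge c$, so all resolvents are bounded. By (9) and Lemma 1, $\mathbb E|\Lambda|^2\le CK^2/n^2$ and $\mathbb E\psi(\xi)\le CK/n$. By (6) and orthogonality of martingale differences,
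$$U_a=\sum_{k\le a}\mathbb E_{k-1}\phi(\xi)+O_{\mathbb P}(\sqrt K).$$

Schur's formula and Lemma 1 give $1/G_{ll}=-z_k-t_kw+o_{L^1}(1)=1/w+o_{L^1}(1)$. Hence $\mathbb E|G_{ll}-w|\to0$, uniformly in $l<k\le a$. Put $S=\sum_{l<k}y_l$ and $\beta=\xi-w^2S$. Lemma 1 now gives
$$\mathbb E\psi(S)\le CM/n,\qquad \mathbb E\psi(\beta)=o(K/n).$$

The half-plane $\{\xi':\operatorname{Im}((1-\xi')/w)\le-\rho(|w|^{-2}-t)\}$ contains $\xi$ and every $w^2v$ with $v\ge-t$. On it, $\phi$ is smooth and $|\nabla\phi(\xi')|=|\xi'/(1-\xi')|\le C\min(|\xi'|,1)$. Since $S\ge-t$, for each $\delta>0$ we get
$$|\phi(\xi)-\phi(w^2S)|\le\delta\psi(S)+C_\delta\psi(\beta).$$
Put $f(v)=\phi(w^2v)$. As $S$ is independent of $H_{k-1}$, it follows that $U_a=\sum_{k\le a}\mathbb Ef(S)+o_{\mathbb P}(K)$.

We have $f(0)=f'(0)=0$, and $f',f'',f'''$ are bounded on $[-t,\infty)$. Hence
$$|f(v+y)-f(v)-f'(v)y-f(y)|\le C|v|\psi(y).$$
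Apply this to the successive partial sums $v$ of $S$, which satisfy $\mathbb E|v|\le C\sqrt{M/n}=o(1)$. We obtain
$$\mathbb Ef(S)=\sum_{l<k}\mathbb Ef(y_l)+o(M/n)=\sum_{l<k}\mathbb Ef(h_{lk}^2)+O(1/n)+o(M/n).$$
Summing over $k$ proves (a).

(b) Work on $\mathcal G$ and fix a small $\gamma>0$. On the part of the set at distance at least $\gamma^2$ from $\pm1$, both $U_a$ and $B_a$ are $O_\gamma(K)$-Lipschitz. There, (a) and a finite net suffice.

For $|w-1|\le\gamma^2$, compare with $w_\pm=1\pm\gamma+i\gamma^2$. The points $z_a(w_-),z_a(w),z_a(w_+)$ have imaginary parts $O(\gamma^2)$. Their real parts are in increasing order, are separated by at least $c\gamma$, and lie near $-1-t<-2\sqrt t$. Since $D_a$ is nondecreasing on $(-\infty,-2\sqrt{t_a}]$, the Poisson integral gives
$$U_a(w_-)-C\gamma K\le U_a(w)\le U_a(w_+)+C\gamma K .$$
Apply (a) at $w_\pm$. By (10) and (N), $\limsup_n\sup_w|B_a(w_\pm)-B_a(w)|/K\to0$ as $\gamma\to0$. The neighbourhood of $-1$ is treated symmetrically. ∎

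**Lemma 6 (Laplace transform).** Fix $m$, $\lambda\in\mathbb R^m$ and $\delta>0$. There is $C_*=C_*(m,\lambda,\delta)$ such that the following holds for large $n$. If $\ell_k(w_i)\ge K$ for all $i\le m$, then on $\mathcal G_{k-1}$,
$$\log\mathbb E_{k-1}e^{\sum_i\lambda_i(U_k-U_{k-1})(w_i)}=\frac1{2n}\sum_{i,j}\lambda_i\lambda_j\operatorname{Re}\big[\kappa_k(w_i\bar w_j)-\kappa_k(w_iw_j)\big]+\frac1{2n}\sum_i\lambda_i\operatorname{Im}\kappa_k(w_i^2)+\mathrm{err},$$
where
$$|\mathrm{err}|\le\sum_i\Big(\frac\delta{ns_k(w_i)}+C_*e_k(w_i)\Big),\qquad e_k=\frac M{n\sqrt{s_k}}+\frac{K^2}{(n\eta_k)^2}.$$

*Proof.* At each $w_i$, (9) gives $\Gamma\le C/s_k$, and then (2) gives $MT/n\le Ce_k$. Write $\xi_i=\alpha_i+\beta_i$ with $\alpha_i=w_iq(G_i)$. Lemma 1 and (9) give $\mathbb E_{k-1}\psi(\beta_i)\le Ce_k(w_i)$ and
$$\mathbb E_{k-1}\alpha_i\alpha_j=\frac2n\kappa_k(w_iw_j)+O\big(e_k(w_i)+e_k(w_j)\big).$$
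The analogous formula holds for $\alpha_i\bar\alpha_j$. Since $\Gamma/n\le C/(ns_k)\le C/K\to0$, uniform integrability gives, for fixed $\gamma>0$,
$$\mathbb E_{k-1}\big[|\alpha_i|^2;|\alpha_i|>\gamma\big]=o\big(1/(ns_k(w_i))\big),$$
uniformly in all the parameters.

The function $f(\xi)=\exp(-\sum_i\lambda_i\arg(1-\xi_i))$ is bounded above and away from zero. It is smooth near $0$, with quadratic Taylor term
$$P(\xi)=\tfrac12\sum_i\lambda_i\operatorname{Im}(\xi_i^2)+\tfrac12\Big(\sum_i\lambda_i\operatorname{Im}\xi_i\Big)^2 .$$
For any $\delta'>0$ there are $\gamma,C_*$ such that
$$\Big|f(\xi)-1-\sum_i\lambda_i\operatorname{Im}\xi_i-P(\alpha)\Big|\le\delta'|\alpha|^2+C_*|\alpha|^2\mathbf 1_{|\alpha|>\gamma}+C_*\psi(|\beta|).$$
This follows from Taylor's theorem when $|\alpha|,|\beta|\le\gamma$, and from boundedness of $f$ otherwise.

Take conditional expectations. Passing from $\mathbb E_{k-1}f-1$ to $\log\mathbb E_{k-1}f$ costs
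$$O\big((\mathbb E_{k-1}f-1)^2\big)=O\Big(\sum_ie_k(w_i)\Big),$$
because $|\Lambda|^2+(ns_k)^{-2}\le Ce_k$. Finally insert (6). The terms $\operatorname{Im}(w_i\Lambda_i)$ cancel, and $w^2Q/n=\kappa_k(w^2)/n+O(e_k)$ by (9). The remainder in (6) is also $O(e_k)$. ∎

To sum these estimates, note that for $t_b|u|<1$,
$$\frac1n\sum_{a<k\le b}\kappa_k(u)=\log\frac{1-t_au}{1-t_bu}+O\Big(\frac1{n(|u|^{-1}-t_b)}\Big). \tag{11}$$
The imaginary part of this logarithm is bounded by $\pi$. Define the positive semidefinite kernel
$$\mathcal C_k(w,w')=\log\Big|\frac{1-t_kww'}{1-t_kw\bar w'}\Big|=2\sum_{j\ge1}\frac{t_k^j}j\operatorname{Im}(w^j)\operatorname{Im}(w'^j).$$
If $\ell_b(w_i)\ge K$ for all $i$, successive conditioning and (4) give, after renaming $\delta$,
$$\mathbb E_a\Big[e^{\sum_i\lambda_i(U_b-U_a)(w_i)}\mathbf 1_{\mathcal G}\Big]\le\exp\Big(\frac12\sum_{i,j}\lambda_i\lambda_j(\mathcal C_b-\mathcal C_a)(w_i,w_j)+\mathrm{Err}\Big), \tag{12}$$
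$$\mathrm{Err}=\sum_i\Big[\delta\log\frac{s_a}{s_b}+C_*\Big(1+M\sqrt{s_a}+\frac{K^2}{\ell_b}\Big)\Big](w_i).$$

## 5. The lower bound: Theorem 2(a)

Along a subsequence with $M>\log^2n$, we have $\log n=o(K)$. For fixed $r<1$, (5) and Lemma 5(a) give
$$\pi n\Delta_n\ge|U_n(re^{i\theta})|=|B_n(e^{i\theta})|+O((1-r)M)+o_{\mathbb P}(K).$$
Letting $r\to1$ proves the claim along that subsequence. So assume $M\le\log^2n$. In this section constants may depend on $\theta$.

**Scales.** Fix a small $\epsilon$ with $1/\epsilon\in\mathbb N$, and a large integer $m$. Put $R=m/\epsilon$ and $n_0=\lceil\log^6n\rceil$. We use the circle $|w|^{-2}=1+n_0/n$, on which $ns_k=n-k+n_0$.

Let $L$ be the largest integer with $n_0R^L\le n/n_0$. Define $k_0<\dots<k_L=n$ by
$$s_{k_j}=r_j:=n_0R^{L-j}/n .$$
Then $L\log R\sim\log n$, $M\sqrt{r_0}\to0$ and $K^2/n_0\to0$. Let $\iota\in\{\pm1\}$ be the sign of $B_n(e^{i\theta})$, and put $Z_j=\iota(U_{k_j}-U_{k_{j-1}})$.

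**A greedy path.** Let $w_0$ be the point of the circle with argument $\theta$. Given $w_{j-1}$, let $w_j$ maximise $Z_j$ among the candidates
$$u_l=w_{j-1}e^{ilr_j},\qquad 1\le l\le m .$$
The candidates are known at time $k_{j-1}$. Since $|w_j-w_{j-1}|\le\epsilon r_{j-1}$, we have $|w_L-w_j|\le2\epsilon r_j$.

We make one modification in carrying out this selection. If $\mathcal G_{k-1}$ fails, replace the vector of step-$k$ increments at the candidates by a fresh centred Gaussian vector with covariance $n^{-1}\operatorname{Re}\kappa_k(u_l\bar u_{l'})$. This matrix is positive semidefinite because $\kappa_k$ has nonnegative Taylor coefficients. On $\mathcal G$ nothing changes.

Now apply Lemma 6 and (11) over the $j$th block. The terms $\kappa_k(u_lu_{l'})$ are bounded, since $e^{2i\theta}\ne1$, so they contribute $O(r_0)$. The errors sum to $O(m\delta\log R)+o(1)$, with $\delta$ arbitrary. Also,
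$$(u_l\bar u_{l'})^{-1}-t_k=s_k-i(l-l')r_j+o(r_j).$$
Hence the conditional Laplace transform of the modified vector $(Z_j(u_l))_{l\le m}$ converges at every point of $\mathbb R^m$, uniformly in $j$ and in the past. The limit is the Laplace transform of a centred Gaussian vector with covariance
$$\frac12\log\frac{R^2+(l-l')^2}{1+(l-l')^2}=\log m-\log_+|l-l'|+O_\epsilon(1).$$

By the Fact in Section 1, we can fix $m$ so large that the expected maximum $\mathfrak m$ of this Gaussian vector is at least $(\sqrt2-\epsilon)\log R$. By convergence of Laplace transforms, the block maxima have conditional means $\mathfrak m+o(1)$ and bounded conditional second moments, uniformly. Chebyshev's inequality for martingales gives
$$\sum_{j=1}^LZ_j(w_j)\ge(\sqrt2-\epsilon)\log n-o_{\mathbb P}(\log n). \tag{13}$$

**Moving to the final point.** For a small fixed $c$, the function $Z_j$ is harmonic on the disc $\mathcal D_l$ of radius $cr_j$ about $u_l$. If $\epsilon\le c/4$, the interior gradient estimate gives
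$$|Z_j(w_L)-Z_j(w_j)|\le C\epsilon\max_l\frac1{|\mathcal D_l|}\int_{\mathcal D_l}|Z_j| .$$
At every point of these discs, (12) bounds the conditional expectation of $e^{|Z_j|}\mathbf 1_{\mathcal G}$ by $R^C$. By Jensen's inequality, the maximum above, restricted to $\mathcal G$, has expectation at most $\log(1+mR^C)\le C\log R$. Therefore
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_j|Z_j(w_L)-Z_j(w_j)|\Big]\le C\epsilon\log n. \tag{14}$$

**The initial segment.** On $\mathcal G$, (5) gives $|U_{k_0}(w_L)-U_{k_0}(w_0)|\le C\epsilon K$.

Let $a=\lfloor tn\rfloor$, and apply (12) at $w_0$ with $b=k_0$ and $\lambda=\pm\epsilon$. Choose $\delta$, and then $t\in(1-\epsilon,1)$, so that $\mathrm{Err}\le\epsilon^2K/4$ for large $n$. Since $\mathcal C_{k_0}(w_0,w_0)\le\log n+C$, we get
$$\mathbb P\big(|U_{k_0}(w_0)-U_a(w_0)|>\epsilon K\big)\to0 .$$
By (5), Lemma 5(a) and (1), $U_a(w_0)=B_n(e^{i\theta})+O(\epsilon M)+o_{\mathbb P}(K)$. Thus
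$$\iota U_{k_0}(w_L)\ge|B_n(e^{i\theta})|-C\epsilon K-o_{\mathbb P}(K). \tag{15}$$

Finally,
$$\pi n\Delta_n\ge\iota U_n(w_L)=\iota U_{k_0}(w_L)+\sum_jZ_j(w_L).$$
Combine (13)–(15) with Markov's inequality, and let $\epsilon\to0$. ∎

## 6. The upper bound: Theorem 2(b)

By (10) and (N), $\sup_\theta|B_n(e^{i\theta})|$ is approximated, to within any fixed multiple of $K$, by the maximum over a fixed finite set of angles. So the lower bound in (b) follows from (a).

For the upper bound, fix a small $\epsilon>0$ and put $J=\epsilon K$, $\ell=C_1J$. Let $t\in(1-\epsilon,1)$ and a large constant $A$ be chosen below, and put $a=\lfloor tn\rfloor$. For $w\in\mathcal W(\ell)$, let $b=b(w)$ be the last $k$ with $\ell_k(w)\ge AK$.

Since $2\rho\ge(\ell/n)^{1/3}$, we have $K/(n\rho^2)\to0$. So, uniformly in $w$ and for large $n$,
$$a<b<n,\qquad \ell_b\le AK+1,\qquad s_b\to0,\qquad |w|\to1 .$$

Let $\mathcal D_w$ be the disc about $w$ of radius $c\min(\rho,s_b)$. For small $c$, both $\rho$ and $s_b$ stay within a factor 2 of their values at $w$. Moreover, for $u,u'\in\mathcal D_w$,
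$$|1-t_bu\bar u'|\asymp s_b,\qquad |1-t_buu'|\asymp|1-t_bw^2|\ge c\max(\rho,s_b). \tag{16}$$

We will use (12) at points of $\mathcal D_w$, with $\lambda=\pm\sqrt2$ and with $\lambda=\pm5\epsilon^{-2}(1,-1)$. Choose $\delta$, and then $t$ and $A$, so that in these cases $\mathrm{Err}\le\epsilon K$ for large $n$. Since $\mathcal C_a$ is positive semidefinite, it may be dropped from (12).

**Step 1: the value at time $b$.** We have $\mathcal C_b(w,w)\le\log n+C$. So (12) gives
$$\mathbb P\big(\mathcal G,\ |U_b(w)-U_a(w)|>\sqrt2\log n+\epsilon K\big)\le Cn^{-1}e^{-(\sqrt2-1)\epsilon K}=o(1/n).$$
Take a union bound, and use Lemma 5(b), (1) and (10). With probability tending to one,
$$\max_{w\in\mathcal W(\ell)}|U_b(w)|\le\sqrt2\log n+\sup_\theta|B_n(e^{i\theta})|+C\epsilon K. \tag{17}$$

**Step 2: the derivative at time $b$.** By (16), for $w'\in\mathcal D_w$,
$$\mathcal C_b(w,w)+\mathcal C_b(w',w')-2\mathcal C_b(w,w')=O(1).$$
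So (12) gives
$$\mathbb P\big(\mathcal G,\ |(U_b-U_a)(w')-(U_b-U_a)(w)|>\epsilon^2K\big)=O(e^{-4K}).$$
Take a union bound over $w$ and over a $1/n$-net of $\mathcal D_w$; there are $O(n^3)$ pairs. On $\mathcal G$, (5) bounds the gradients by $Cn$, so the net introduces an error $O(1)$.

By Lemma 5(b) and (10), the oscillation of $U_a$ on $\mathcal D_w$ is $o_{\mathbb P}(K)$, uniformly in $w$. Hence, with probability tending to one, $U_b$ oscillates by at most $3\epsilon^2K$ on every $\mathcal D_w$. The gradient estimate for harmonic functions, with (5) and (16), gives
$$|V_b(w)|\le C\epsilon^2K\,\frac{\rho s_b}{\min(\rho,s_b)\max(\rho,s_b)}=C\epsilon^2K\le J,$$
provided $\epsilon$ is small.

**Step 3: from $b$ to $n$.** We apply Lemma 3 starting at time $b$. By (4), $\sum_{k>b}1/(ns_k)=O_{A,\epsilon}(1)$.

Fix $y\in(0,1)$. For $k>b$ we have $t_k\to1$ and $|\operatorname{Re}z_k|\le2+o(1)$, uniformly. So on $\mathcal G$, at $z'=\operatorname{Re}z_k+iy$,
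$$y^{-2}\ge\Gamma(z')=\int|x-z'|^{-2}\,dF(x)+o(1)\ge cy^{-1/2}.$$
Whenever $\Gamma(z_k)\le2/s_k$, (3) therefore gives
$$s_kT\le s_k(1+2y^{-2})+C\sqrt y .$$
Since $s_k\to0$ and $y$ is arbitrary, there is a deterministic $v_n=o(K)$ such that $\Sigma\le v_n$ on $\mathcal G$, for all $w\in\mathcal W(\ell)$.

Lemma 3 with $\lambda=2/\epsilon$ has failure probability at most $5e^{-2K+o(K)}=o(1/n)$. Together with Step 2, it shows that with probability tending to one,
$$\max_{w\in\mathcal W(\ell)}|U_n(w)-U_b(w)|\le2\epsilon K .$$

Combine this with (17), and apply Lemma 4 with $R=\epsilon^{-1/3}$. Since $\|D_n\|_\infty\le CK$ on $\mathcal G$, we obtain, with probability tending to one,
$$\pi n\Delta_n\le\sqrt2\log n+\sup_\theta|B_n(e^{i\theta})|+C\epsilon^{1/3}K .$$
Let $\epsilon\to0$. ∎

## 7. Proof of Corollary 3

By Theorem 1, $n\Delta_n/K$ is bounded in every $L^p$. It therefore suffices to prove the limits in probability.

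(i) Both $\nu_n(1/2)$ and $\sup_\theta|B_n(e^{i\theta})|$ are $O(M)=o(\log n)$. Apply Theorem 2(b).

(ii) Put $f_\theta(v)=\phi(e^{2i\theta}v)$ for $v\ge0$. Then
$$f_\theta'(v)=\operatorname{Im}\frac{e^{4i\theta}v}{1-e^{2i\theta}v},\qquad f_{\pi/3}'(v)=-\frac{\sqrt3}2\,\frac{v(1+v)}{1+v+v^2}.$$
Thus $-f_{\pi/3}\ge c\psi$, and so $|B_n(e^{i\pi/3})|\ge cM$. Theorem 2(a) gives
$$\pi n\Delta_n\ge\sqrt2\log n+cM-o_{\mathbb P}(K).$$
With Theorem 1 and (i), this proves the assertions with the conditions $M_n=O(\log n)$ and $M_n=o(\log n)$, respectively. These are equivalent to the stated conditions because
$$\mathbb E[X^4;|X|\le\sqrt n]\le M_n\le\sum_{j\ge0}4^{1-j}\,\mathbb E[X^4;|X|\le2^j\sqrt n].$$

(iii) Here $K\asymp\log n$ and $\nu_n(1/2)=O(1)$, so (N) holds. Uniformly in $\theta$,
$$\big|f_\theta(v)-\tfrac12v^2\mathbf 1_{v\le1}\sin4\theta\big|\le C\min(v^3,v).$$
Also $n^2\mathbb E\min(h_{12}^6,h_{12}^2)=O(1)$ and $\mathbb E[X^4;|X|\le\sqrt n]\sim2c_0\log n$. Hence, uniformly in $\theta$,
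$$B_n(e^{i\theta})=\tfrac12c_0\log n\,\sin4\theta+o(\log n).$$
Apply Theorem 2(b).

(iv) Here $K\asymp n^{2-\alpha/2}$ and $\limsup_n\nu_n(\gamma)/K=O(\gamma)$, so (N) holds. We have
$$B_n(e^{i\theta})=\binom n2\int_0^\infty f_\theta'(v)\,\mathbb P(X^2>nv)\,dv .$$
Dominated convergence and Euler's beta integral give
$$\frac{B_n(e^{i\theta})}{n^{2-\alpha/2}}\to\frac{c_0}2\operatorname{Im}\int_0^\infty\frac{e^{4i\theta}v^{1-\alpha/2}}{1-e^{2i\theta}v}\,dv=\frac{\pi c_0\sin(\alpha(\theta-\pi/2))}{2|\sin(\pi\alpha/2)|}.$$
By (10), the convergence is uniform in $\theta$. The sine in the numerator attains the value 1 on $(0,\pi)$, and Theorem 2(b) completes the proof. ∎
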